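\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\kk{{\Bbbk}}
\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\RR{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\cA{{\mathcal{A}}}
\def\cG{{\mathcal{G}}}
\def\cO{{\mathcal{O}}}
\def\cS{{\mathcal{S}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\title{Schubert's quadrics in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the smooth quadrics tangent to general linear spaces and general quadrics, in any dimension, over an algebraically closed field of characteristic two. This extends Vainsencher's count of $51$ conics. For example, there are $524290048$ quadric surfaces tangent to nine given ones, where Schubert found $666841088$.
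\end{abstract}

\maketitle

\section{Introduction}

The {\it characteristic numbers} of quadrics count the smooth quadrics tangent to a given collection of linear spaces, or of other quadrics. Over $\CC$ there are $3264$ conics tangent to five conics, and $666841088$ quadric surfaces tangent to nine quadrics \cite[\S 22]{schubert}. Such numbers are computed on the varieties of complete quadrics \cite{v82,dp}, whose construction extends to all characteristics but two \cite{ds}. In characteristic two the answers really change. Vainsencher showed in 1978 that only $51$ conics are tangent to five general ones \cite{v78}, and Schildkraut and Zhao later recovered this number by specialization \cite{sz}. As far as we know, the problem has remained open beyond the plane. In this note we solve it in every dimension.

\smallskip
Let $\kk$ be algebraically closed of characteristic two. We consider quadrics in $\PP^{n-1}$, $n\ge 3$, which depend on $N=\binom{n+1}{2}-1$ parameters. For $\mu\in\RR^n$ and $I\subset\{1,\ldots,n\}$, let $\mu(I)=\sum_{i\in I}\mu_i$ and $|\mu|=\mu_1+\cdots+\mu_n$.

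\begin{definition}
A subset of $\{1,\ldots,n\}$ is admissible if it has the form
$$\{1,3,\ldots,2a-1\}\cup\{2,4,\ldots,2b\},\qquad a\ge b\ge 0.$$
For $\lambda_1\ge\cdots\ge\lambda_n=0$, we denote by $P(\lambda)$ the polytope of those $\mu_1\ge\cdots\ge\mu_n$ such that $|\mu|=|\lambda|$, and $\mu(I)\le\lambda(I)$ for every admissible $I$.
\end{definition}

\begin{theorem}\label{main}
The space of smooth quadrics in $\PP^{n-1}_\kk$ has a projective compactification, with divisor classes $H_1,\ldots,H_{n-1}$, such that the following holds.
\begin{enumerate}
\item For $c_1,\ldots,c_{n-1}\ge 0$ and $\lambda_i=c_i+\cdots+c_{n-1}$,
\begin{equation}\label{volume}
\Big(\sum_k c_kH_k\Big)^N=2^{\binom n2}N!\int_{P(\lambda)}\prod_{i<j}\frac{\mu_i-\mu_j}{j-i}\;d\mu_1\cdots d\mu_{n-1}.
\end{equation}
\item The number of distinct smooth quadrics tangent to $N$ general figures, each a linear space or a quadric, is the product of the following classes:
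$$\begin{array}{lll}
\text{for a }\PP^{k-1}: & H_k\ \ (k\text{ odd}), & \frac12H_k\ \ (k\text{ even});\\[1mm]
\text{for a quadric}: & \sum_kH_k\ \ (n\text{ odd}), & 2\sum_kH_k\ \ (n\text{ even}).
\end{array}$$
\end{enumerate}
\end{theorem}

Here, being tangent to a point means passing through it. For quadric surfaces we get the following numbers.

\begin{theorem}\label{surfaces}
In characteristic two, exactly $524290048$ smooth quadric surfaces are tangent to nine general quadrics. The number of those tangent to $b$ lines, $c$ planes and $9-b-c$ points, all general, is zero for $b\ge 6$, and otherwise is
$$\begin{array}{c|cccccccccc}
b\backslash c&0&1&2&3&4&5&6&7&8&9\\ \hline
0&1&3&9&17&21&21&17&9&3&1\\
1&1&3&9&17&21&17&9&3&1\\
2&1&3&9&17&17&9&3&1\\
3&1&3&9&13&9&3&1\\
4&1&3&5&5&3&1\\
5&1&1&1&1&1
\end{array}$$
\end{theorem}

Over $\CC$, formula (\ref{volume}) is an instance of Brion's formula \cite{brion,dp}, provided we keep only the inequalities indexed by $I=\{1,\ldots,k\}$. We call the resulting polytope $P_0(\lambda)$ the {\it classical} one. For conics, and $\lambda=(2,1,0)$, the single new inequality cuts it into two symmetric halves. This is why $51=\frac12\cdot 3264/2^5$.

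\smallskip
Three points require some care. Quadrics have more degenerations in characteristic two, and these produce the new inequalities. The equation for tangency to a quadric vanishes along the boundary, and we need its exact orders of vanishing. Finally, general translates need not meet transversally in positive characteristic, so this has to be checked directly.

\section{Complete quadrics}

Let $V=\kk^n$, with basis $e_1,\ldots,e_n$, and let $r=\lfloor n/2\rfloor$. Let $\cS$ be the space of quadratic forms on $V$. The polar form $\beta_Q(z,z')=Q(z+z')+Q(z)+Q(z')$ of $Q\in\cS$ is alternating. We refer to \cite[Chapter II]{ekm} for the basic facts that follow.

Consider a quadratic form $Q$ in $k$ variables. If $k$ is even, let $\delta(Q)=\Pf(\beta_Q)$ and $\Delta=\delta^2$. If $k$ is odd, let $v(Q)$ be the vector of the Pfaffians of size $k-1$ of $\beta_Q$. It spans the radical of $\beta_Q$ when this radical is a line, called the {\it nucleus}, and it vanishes otherwise. We then let $\Delta(Q)=\delta(Q)=Q(v(Q))$. In both cases $\Delta$ has degree $k$, it satisfies $\Delta(Q\circ g)=\det(g)^2\Delta(Q)$, and it is nonzero exactly when $Q$ is smooth.

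A smooth $Q\in\cS$ is tangent to $\PP(L)$ when $\delta(Q|_L)=0$. It is tangent to $U\in\cS$ when there is $z\ne 0$ such that $Q(z)=U(z)=0$ and $\beta_U(z,\cdot)$ is a multiple of $\beta_Q(z,\cdot)$.

The group $G=GL_n$ acts on polynomials on $\cS$ by $(g\cdot f)(Q)=f(Q\circ g)$, and we call $g\cdot f$ a {\it translate} of $f$. The smooth quadrics form a single orbit $\PP(\cS)^\circ$. Let $\Delta_k(Q)$ be $\Delta$ of the restriction of $Q$ to $\langle e_1,\ldots,e_k\rangle$. This is an eigenvector of the upper triangular matrices, of weight $2\omega_k$, where $\omega_k=(1^k,0^{n-k})$. Let $M_k$ be the span of its translates. All the $\Delta_k$ take the value $1$ at
$$Q_0=\sum_{j=1}^r x_{2j-1}(x_{2j-1}+x_{2j})\quad(+\,x_n^2\ \text{ if $n$ is odd}).$$

Conversely, if all the $\Delta_k(Q)$ are nonzero, then $Q=Q_0\circ g$ for some upper triangular $g$. Indeed, triangular substitutions split off the plane $\langle e_1,e_2\rangle$ and bring the form on it to $x_1(x_1+x_2)$, and we conclude by induction. So the triangular orbit of $Q_0$ is dense. In particular a nonzero triangular eigenvector does not vanish at $Q_0$, and is determined up to scalar by its weight.

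\begin{definition}
The variety of complete quadrics $X$ is the normalization of the closure of $\PP(\cS)^\circ$ in $\PP(M_1^\vee)\times\cdots\times\PP(M_{n-1}^\vee)$. The pull-backs of the hyperplane classes are denoted $H_1,\ldots,H_{n-1}$.
\end{definition}

Since $\PP(M_1^\vee)=\PP(\cS)$, the variety $X$ contains $\PP(\cS)^\circ$ as an open subset. For $\lambda=\sum_{k<n} c_k\omega_k$ with integers $c_k\ge 0$, we let $H_\lambda=\sum c_kH_k$. This line bundle is generated by the space $M_\lambda=\prod M_k^{c_k}$ of forms of degree $|\lambda|$. We will not need to describe the boundary of $X$, but only the orders of vanishing along curves that run into it.

\section{Degenerations}

An {\it arc} is a smooth quadratic form $Q$ with coefficients in $\kk((t))$. For a finite dimensional $G$-module $M$ of polynomials on $\cS$, let
$$\val_Q(M)=\min_{f\in M}\val f(Q).$$
If $M$ is spanned by the translates of $f$, the minimum is attained by a general translate. It does not change when we compose $Q$ with an element of $GL_n(\kk[[t]])$. By the normal form of alternating matrices over $\kk[[t]]$, we may therefore suppose that $Q$ is a sum of {\it blocks},
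\begin{equation}\label{blocks}
Q=\sum_{j=1}^r\big(a_jx_{2j-1}^2+b_jx_{2j-1}x_{2j}+a'_jx_{2j}^2\big)\quad(+\,a_{r+1}x_n^2),
\end{equation}
where the $m_j=\val b_j$ satisfy $m_1\le\cdots\le m_r$. Let $p_j=m_1+\cdots+m_j$, and let $u_l$ be the least valuation of a coefficient of the $l$-th block. If $n$ is odd we put $m_{r+1}=\infty$ and $w_{r+1}=u_{r+1}$. For $j\le r$ we define
$$w_j=\min_l\big(u_l+2\max(0,m_j-m_l)\big).$$
These are analogues of the norms attached to a Jordan splitting of a dyadic lattice \cite[\S 93]{omeara}. We will use them as follows. Let $z$ be a vector with entries in a finite extension of $\kk((t))$, and let $z^{(l)}$ be its component in the $l$-th block. Then for $j\le r$,
\begin{equation}\label{norm}
\val z^{(l)}\ge\max(0,m_j-m_l)\ \text{ for all } l\quad\Longrightarrow\quad \val Q(z)\ge w_j.
\end{equation}

Define $s=s(Q)\in\ZZ^n$ by $s_{2j-1}=w_j$ and $s_{2j}=2m_j-w_j$. Clearly $w_j\le m_j$ and $w_j\le w_{j+1}\le w_j+2(m_{j+1}-m_j)$. This means that $s$ belongs to the cone
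$$C=\{s\in\RR^n:\ s_i\le s_{i+2}\ \text{ and }\ s_{2j-1}\le s_{2j}\ \text{ for all } i,j\}.$$
Over $\CC$ only increasing sequences would appear. The unusual behaviour of such cones in characteristic two was discovered by Schalke, see \cite{knop}.

The admissible sets are the lower sets of the partial order that defines $C$. So $C$ is generated by $\pm(1,\ldots,1)$ and the opposites of their indicator vectors, and
\begin{equation}\label{dual}
P(\lambda)=\{\mu_1\ge\cdots\ge\mu_n:\ \langle s,\mu\rangle\ge\langle s,\lambda\rangle\ \text{ for all } s\in C\}.
\end{equation}
For $\tau\in C\cap\ZZ^n$, let $t^\tau$ be the diagonal matrix with entries $t^{\tau_i}$. The arc $Q_\tau=Q_0\circ t^\tau$ has the form (\ref{blocks}), with $w_j=u_j=2\tau_{2j-1}$. Hence $s(Q_\tau)=2\tau$.

\begin{lemma}\label{flats}
For every arc and every $k\le n$, we have $\val_Q(M_k)=s_1+\cdots+s_k$.
\end{lemma}

\begin{proof}
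The right hand side is $2p_j$ for $k=2j$, and $2p_j+w_{j+1}$ for $k=2j+1$. The case $k=n$ is immediate, so let $k<n$.

Write $\beta_Q=\sum b_i\theta_i$, where $\theta_i=x_{2i-1}\wedge x_{2i}$. For a set $J$ of $j$ blocks, let $b_J$ and $\theta_J$ be the corresponding products. If $L\subset V$ has dimension $k$, the Pfaffians of size $2j$ of $\beta_Q|_L$ are the coordinates of $\sum_J b_J\theta_J|_L$. For $k=2j$ this gives $\val\delta(Q|_L)\ge p_j$, with equality when $L$ is the sum of the first $j$ blocks.

For $k=2j+1$ it gives $v(Q|_L)=\sum_J b_Jv_J$, where $v_J\in L$ is the contraction of $\theta_J$ with a generator of $\wedge^kL$. The vector $v_J$ has no component in the blocks of $J$. So the $l$-th component of $v(Q|_L)$ involves only the $b_J$ with $l\notin J$, and its valuation is at least $p_j+\max(0,m_{j+1}-m_l)$. By (\ref{norm}), $\val\Delta(Q|_L)\ge 2p_j+w_{j+1}$.

To get equality, choose $l$ realizing the minimum in $w_{j+1}$. The $l$-th block contains a vector $z\in V$ with $\val Q(z)=u_l$. We take for $L$ the span of $z$ and of the first $j$ blocks other than the $l$-th.
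\end{proof}

Thus $\val_Q(M_\lambda)=\langle s(Q),\lambda\rangle$. Let $\cA_\lambda$ be the $G$-module of forms $f$ of degree $|\lambda|$ on $\cS$ such that $\val f(Q)\ge\val_Q(M_\lambda)$ for every arc. Then
\begin{equation}\label{sandwich}
M_\lambda\subset\cA_\lambda\subset H^0(X,H_\lambda).
\end{equation}
Indeed, let $f\in\cA_\lambda$, and let $\varphi\in M_\lambda$ generate $H_\lambda$ at a general point of a boundary divisor. An arc through this point shows that $f/\varphi$ has no pole along the divisor, and $X$ is normal.

\section{Intersection numbers}

We now prove (\ref{volume}). In characteristic zero one would decompose $H^0(X,H_\lambda)$ into irreducible modules. We count leading monomials instead, following Okounkov's idea of placing Gelfand--Tsetlin polytopes over the moment polytope \cite{okounkov}.

To a form $f\ne 0$ on $\cS$ we associate the nonzero polynomial $\tilde f(g)=f(Q_0\circ g)$ in the entries of an $n\times n$ matrix $g$. A monomial in these entries has a {\it row degree} $\mu\in\ZZ^n$. We compare monomials first by their row degrees, lexicographically, and then lexicographically in $g_{11},g_{12},\ldots,g_{nn}$. Let $\nu(f)$ be the exponent of the largest monomial of $\tilde f$.

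Let $M$ be the span of the translates of $f$. Since $(g\cdot f)(Q_\tau)=\tilde f(t^\tau g)$, we have
\begin{equation}\label{rows}
\val_{Q_\tau}(M)=\min\{\langle\tau,\mu\rangle:\ \mu\text{ is the row degree of a monomial of }\tilde f\}.
\end{equation}

For $I=\{i_1<\cdots<i_k\}$, let $[I]$ be the minor of $g$ on the first $k$ rows and the columns $I$. Its largest monomial is $g_{1i_1}\cdots g_{ki_k}$. Let $\cG$ be the real cone spanned by the exponents of these monomials. We need three classical facts, valid over any infinite field.
\begin{itemize}
\item A polynomial in $g$ that is invariant under left multiplication by lower unitriangular matrices is a polynomial in the $[I]$ \cite[\S 3]{dep}.
\item The exponent of its largest monomial then lies in $\cG$ \cite[Theorem 14.11]{ms}.
\item The cone $\cG$ is linearly isomorphic to the Gelfand--Tsetlin cone \cite[\S 14.4]{ms}. Its row degrees are the $\mu_1\ge\cdots\ge\mu_n\ge0$, and the fiber over $\mu$ has volume $\prod_{i<j}(\mu_i-\mu_j)/(j-i)$, by Weyl's dimension formula.
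\end{itemize}

\begin{lemma}\label{leading}
Let $\mu$ be the lexicographically largest weight of $M$. Then $\nu(f)$ belongs to $\cG$ and has row degree $\mu$. The weight space $M^\mu$ is spanned by a triangular eigenvector, which is a limit of multiples of translates of $f$.
\end{lemma}

\begin{proof}
Upper unitriangular matrices raise weights, so $M^\mu$ consists of triangular eigenvectors. It is therefore a line, whose nonzero elements do not vanish at $Q_0$. Let $\pr$ be the projection of $M$ to this weight space. The row degrees in $\tilde f(g)=(g\cdot f)(Q_0)$ are weights of $M$, and the part of row degree $\mu$ is $\pr(g\cdot f)(Q_0)$. This part is not identically zero, since the translates of $f$ span $M$. It is invariant under lower unitriangular matrices, since these lower weights. Hence $\nu(f)\in\cG$. Finally, a suitable one-parameter subgroup of the torus contracts the line through a general translate $g\cdot f$ to the line through $\pr(g\cdot f)$.
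\end{proof}

\begin{prop}\label{body}
The closure of $\bigcup_{q\ge1}\frac1q\nu(\cA_{q\lambda}\setminus 0)$ is the polytope $\Theta(\lambda)$ of those points of $\cG$ whose row degree lies in $2P(\lambda)$.
\end{prop}

\begin{proof}
Let $f\in\cA_{q\lambda}$ be nonzero. Then $\nu(f)\in\cG$, and by (\ref{rows}) its row degree $\mu$ satisfies $\langle\tau,\mu\rangle\ge 2q\langle\tau,\lambda\rangle$ for all $\tau\in C$. By (\ref{dual}) this gives one inclusion.

For the other one, let $\Delta_I(Q)$ be $\Delta$ of the restriction of $Q$ to $\langle e_i,\ i\in I\rangle$, and let $k=\#I$. Apply Lemma \ref{flats} and (\ref{rows}) to all increasing $\tau$. We see that the row degrees in $\tilde\Delta_I$ are at most $2\omega_k$ for the dominance order, hence for the lexicographic order. Setting the last $n-k$ rows of $g$ to zero turns $\tilde\Delta_I$ into $[I]^2$. So $\nu(\Delta_I)$ is twice the leading exponent of $[I]$.

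It follows that any rational point of $\Theta(\lambda)$ can be written $\frac1q\nu(f)$, with $f$ a product of $\Delta_I$'s. The row degree of $\nu(f)$ is $2\mu$ for some $\mu\in qP(\lambda)$. For any arc, Lemma \ref{flats} and (\ref{dual}) give $\val f(Q)\ge\langle s,\mu\rangle\ge q\langle s,\lambda\rangle$. Hence $f\in\cA_{q\lambda}$.
\end{proof}

\begin{prop}\label{formula}
Formula {\rm (\ref{volume})} holds on $X$.
\end{prop}

\begin{proof}
By homogeneity and continuity we may suppose that the $c_k$ are integers and that $c_1>0$. Then $M_\lambda$ defines a birational morphism from $X$ to its image, and (\ref{sandwich}) shows that $\dim\cA_{q\lambda}\sim H_\lambda^N\,q^N/N!$.

This dimension is the number of values of $\nu$ on $\cA_{q\lambda}\setminus 0$. The pairs $(q,\nu(f))$ form a graded semigroup, which is nonempty in degree one. By \cite[Corollary 1.16]{kk}, the number of its elements of degree $q$ is asymptotic to $q^N$ times the volume of $\Theta(\lambda)$. Here the volume is normalized by the lattice $\Lambda$ of the differences $\nu(f)-\nu(f')$, for $f,f'$ in the same $\cA_{q\lambda}$.

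The lattice $\Lambda$ does not depend on $\lambda$. Indeed, if $0\ne\varphi\in M_{\lambda-\omega_1}$, then $\cA_{q\lambda}$ contains the product of $\varphi^q$ with any form of degree $q$. So $\Lambda$ is the set of all $\nu(f)-\nu(f')$ with $\deg f=\deg f'$. By Fubini, (\ref{volume}) therefore holds up to a factor that depends only on $n$.

To find this factor we take $\lambda=\omega_1$, for which $H_1^N=1$. The polytope $P(\omega_1)$ consists of all decreasing nonnegative $\mu$ with sum one. Recall that $S^q(S^2\CC^n)$ is the sum of the irreducible modules of highest weights $2\mu$, for $\mu$ a partition of $q$ with at most $n$ parts. Comparing dimensions as $q\to\infty$ shows that the right hand side of (\ref{volume}) is also equal to one.
\end{proof}

\section{Tangency to a quadric}

We first need an equation $T(Q,U)$ for tangency. Pencils of quadrics in characteristic two were studied in \cite{bhosle,dd}, and the fact that their discriminant becomes a square for odd $n$ is a case of a result of Benoist \cite{benoist}. We use the following direct construction. Let $\beta_\xi=\beta_U+\xi\beta_Q$. A smooth $Q$ is tangent to $U$ exactly when $Q$ and $U$ have a nontrivial common zero in the radical of some $\beta_\xi$. This is automatic if the radical has dimension at least three.

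\medskip\noindent{\it Odd $n$.} Let $v=v(U+\xi Q)$, a polynomial of degree at most $r$ in $\xi$, and let $v'$ be its derivative. We differentiate $\beta_\xi(v,\cdot)=0$ and evaluate at $v'$. This gives $\beta_Q(v,v')=0$, and then $\beta_U(v,v')=0$. So $U(v)$ and $Q(v)$ have zero derivative, and we can write $U(v)=A(\xi^2)$ and $Q(v)=B(\xi^2)$, with $A,B$ of degree at most $r$. We let $T=\Res(A,B)$. If $A$ has leading coefficient $A_r\ne 0$ and roots $\xi_j^2$, then
\begin{equation}\label{Todd}
T=A_r^r\prod_{j=1}^rQ(v(\xi_j)).
\end{equation}

\medskip\noindent{\it Even $n$.} Let $h(\xi)=\Pf(\beta_\xi)$, and let $\psi(\xi)\in\wedge^2V$ be the bivector of the Pfaffians of size $n-2$ of $\beta_\xi$. At a root of $h$, it represents the radical if this is a plane, and it vanishes otherwise. The resultant of the restrictions of $U$ and $Q$ to a plane $\langle z,z'\rangle$ is a quartic form $\rho(z\wedge z')$ in the Pl\"ucker coordinates, of bidegree $(2,2)$ in $(U,Q)$. We let $T=\Res(h,\rho\circ\psi)$, for the degrees $r$ and $4(r-1)$. If $h$ has leading coefficient $h_r\ne0$ and roots $\xi_j$, then
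\begin{equation}\label{Teven}
T=h_r^{4(r-1)}\prod_{j=1}^r\rho(\psi(\xi_j)).
\end{equation}

\medskip
In both cases $T$ is a relative invariant of the pair $(Q,U)$, and for $Q$ smooth it vanishes exactly when $Q$ is tangent to $U$. Let $\varepsilon=1$ for odd $n$, let $\varepsilon=2$ for even $n$, and put $\lambda_T=\varepsilon(\omega_1+\cdots+\omega_{n-1})$. The degree of $T$ in $Q$ is $\varepsilon\binom n2=|\lambda_T|$. Let $M_T$ be the span of the forms $T(\cdot,U)$. It is also the span of the translates of any one of them with $U$ smooth.

\begin{prop}\label{tact}
The module $M_T$ is contained in $\cA_{\lambda_T}$, and $(\Delta_1\cdots\Delta_{n-1})^\varepsilon$ is a limit of multiples of forms $T(\cdot,U)$. In particular, the sections $T(\cdot,U)$ generate the line bundle $\varepsilon(H_1+\cdots+H_{n-1})$ on $X$.
\end{prop}

\begin{proof}
Let $Q$ be an arc of the form (\ref{blocks}), and let $U\in\cS$ be general. We bound $\val T(Q,U)$ from below.

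Every Pfaffian of $\beta_\xi$ is multilinear in $\xi b_1,\ldots,\xi b_r$. So the coefficient of $\xi^j$ in $h$ or in $v$ has valuation at least $p_j$. Since the sequence $p_j$ is convex, the coefficient $A_j$ of $A$ has valuation at least $2p_j$. These bounds on $h$ and $A$ are attained for general $U$. For $h$, take $U=\sum \gamma_jx_{2j-1}x_{2j}$ with general $\gamma_j\in\kk$. For $A$, take
$$U^*=\sum_{j=1}^rx_{2j}x_{2j+1}+\sum_{j=0}^rx_{2j+1}^2,\qquad\text{for which}\quad v=\sum_{j=0}^r\xi^jb_1\cdots b_j\,e_{2j+1}.$$
By the Newton polygon, we can thus number the roots so that $\val\xi_j=-m_j$. By multilinearity again, the entries of $v(\xi_j)$ or $\psi(\xi_j)$ have valuation at least $-d_j$, where $d_j=\sum_{i<j}(m_j-m_i)$.

Now let $z$ be an integral vector in the radical of $\beta_{\xi_j}$. From $\beta_Q(z,\cdot)=\xi_j^{-1}\beta_U(z,\cdot)$ we get $\val z^{(l)}\ge m_j-m_l$ for all $l$. Hence $\val Q(z)\ge w_j$ by (\ref{norm}). Using a basis of the lattice of such vectors, we deduce that
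\begin{equation}\label{factors}
\val Q(v(\xi_j))\ge w_j-2d_j,\qquad \val\rho(\psi(\xi_j))\ge 2w_j-4d_j,
\end{equation}
for odd and even $n$ respectively. Note that $(r-1)p_r-\sum d_j=2\sum_{j<r}p_j$. So (\ref{Todd}) and (\ref{Teven}) give, respectively,
$$\val T\ge 2p_r+4\sum_{j<r}p_j+\sum_{j\le r}w_j,\qquad \val T\ge 8\sum_{j<r}p_j+2\sum_{j\le r}w_j.$$
In both cases the right hand side is $\varepsilon\sum_{k<n}(s_1+\cdots+s_k)=\langle s,\lambda_T\rangle$. This proves that $M_T\subset\cA_{\lambda_T}$.

\smallskip
Next we show that equality occurs for $Q=Q_\tau$, with $\tau$ strictly increasing. For odd $n$ take $U=U^*$. Then
$$Q(v(\xi_j))=\sum_{i=0}^r a_{i+1}(b_1\cdots b_i)^2\xi_j^{2i}.$$
From the term $i-1$ to the term $i$, the valuation changes by $s_{2i}+s_{2i+1}-s_{2j-1}-s_{2j}$. This is negative for $i<j$ and positive for $i\ge j$. So only the term $i=j-1$ has minimal valuation, and this valuation is $w_j-2d_j$. For even $n$ take $U=\sum x_{2j}(x_{2j-1}+x_{2j})$. Then $\xi_j=1/b_j$ and
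$$\rho(\psi(\xi_j))=a_j(a_j+b_j)\prod_{i\ne j}(1+b_i/b_j)^4,$$
which has valuation $2w_j-4d_j$. So (\ref{factors}) is an equality in both cases.

By (\ref{rows}), the row degrees attached to $T(\cdot,U)$, for $U$ smooth, are therefore at most $2\lambda_T$ for the dominance order, and $2\lambda_T$ does occur. By Lemma \ref{leading}, some limit of multiples of its translates is a triangular eigenvector of weight $2\lambda_T$. This can only be $(\Delta_1\cdots\Delta_{n-1})^\varepsilon$, up to scalar. The translates of this product lie in $M_T$ and have no common zero on $X$, whence the last claim.
\end{proof}

\section{Transversality}

We impose tangency to $\PP(L)$ by the equation $\delta(Q|_L)=0$, and tangency to $U$ by the equation $T(Q,U)=0$.

\begin{prop}\label{simple}
For $N$ general figures, every solution of these equations in $\PP(\cS)^\circ$ is simple.
\end{prop}

\begin{proof}
Fix a smooth $Q$. For each kind of figure, those tangent to $Q$ form a hypersurface $Z_Q$ in their parameter space. We check that $Z_Q$ is irreducible, and we find the span $W$ of the differentials at $Q$ of the corresponding equations. We view these differentials as linear forms in $\dot Q\in\cS/\kk Q$. Orthogonality refers to $\beta_Q$.

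\medskip\noindent{\it Subspaces of odd dimension.} Here $Z_Q$ is the image of the irreducible variety of pairs $(z,L)$, with $[z]$ on the quadric and $z\in L\subset z^\perp$. For a general pair the radical of $\beta_Q|_L$ is $\kk z$. The differential of $Q(v(Q|_L))$ is then a nonzero multiple of $\dot Q(z)$, because $z$ is orthogonal to $L$. These evaluations span the whole cotangent space $W_1$, of dimension $N$.

\medskip\noindent{\it Subspaces of even dimension $k\le n-2$.} Here $L\in Z_Q$ when $\Pi\subset L\subset\Pi^\perp$ for some plane $\Pi=\langle z,z'\rangle$. For odd $n$, the subspaces containing the nucleus have codimension $n-k\ge3$, so we may suppose that $\Pi$ does not contain it. The pairs $(\Pi,L)$ then form an irreducible variety, and for a general pair $\Pi$ is the radical of $\beta_Q|_L$. The differential of the Pfaffian is a nonzero multiple of $\beta_{\dot Q}(z,z')$. An alternating form that vanishes on all these planes is a multiple of $\beta_Q$. So $W$ is the pull-back $W_2$ of the cotangent space by the map $Q\mapsto[\beta_Q]$. It has dimension $\binom n2-1$.

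\medskip\noindent{\it Hyperplanes, for odd $n$.} The condition is that $L$ contains the nucleus $v$. The map $Q\mapsto[v]$ is a submersion, since $\beta_Q(\dot v,\cdot)=\beta_{\dot Q}(v,\cdot)$. So $W$ is a subspace $W_3\subset W_2$ of dimension $n-1$.

\medskip\noindent{\it Quadrics.} The forms $U$ tangent to $Q$ at a point $[z]$ are the fibers of a vector bundle over the quadric, so $Z_Q$ is irreducible. We claim that $W$ contains all the evaluations $\dot Q(z)$, and hence is equal to $W_1$.

Suppose that $n$ is even. Decompose $V$ into orthogonal planes, with $z$ in the first one. Let $U$ be block diagonal, and general subject to $U(z)=0$. Then $h$ has simple nonzero roots. When $Q$ moves, so do the root $\xi_1$, the radical of $\beta_{\xi_1}$, and the simple zero $z$ of $U$ on this radical. By (\ref{Teven}), $T$ is a unit times $Q(z)$, whose differential is $\dot Q(z)+\beta_Q(z,\dot z)$. The last term is equal to $\xi_1^{-1}\beta_U(z,\dot z)$, and it vanishes because $U(z)$ remains zero.

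Suppose that $n$ is odd. The pairs $(Q,[z])$ form a single $G$-orbit, since $z$ lies in a hyperbolic plane that can be split off. So we may take $Q=Q_0+x_1^2$ and $z=e_1$. At this point $\Delta_1$ vanishes and the other $\Delta_k$ do not. Hence $\Delta_1\cdots\Delta_{n-1}$ defines a smooth hypersurface there, with conormal $\dot Q(z)$. By Proposition \ref{tact}, this is a limit of conormals of hypersurfaces $T(\cdot,U)=0$ at nearby points. The spaces $W$ form a homogeneous subbundle of the cotangent bundle of $\PP(\cS)^\circ$, which is closed. This proves the claim.

\medskip
We can now conclude. If more than $n-1$ conditions have type $W_3$, the nucleus cannot satisfy them all. If more than $\binom n2-1$ have type $W_2$ or $W_3$, then $[\beta_Q]$ cannot satisfy them all. In these cases there is no solution. Otherwise we choose the figures tangent to $Q$ one after the other, beginning with type $W_3$ and ending with type $W_1$. Since $W_3\subset W_2\subset W_1$, we can make the $N$ differentials independent.

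The incidence variety of smooth quadrics and $N$-tuples of figures tangent to them is the image of $G\times\prod Z_Q$. So it is irreducible, and it has the same dimension as the space of $N$-tuples. The locus where the differentials are dependent is a proper closed subset, and therefore does not dominate that space.
\end{proof}

\section{Proof of the Theorems}

The first part of Theorem \ref{main} is Proposition \ref{formula}. For the second part, recall that the translates of $\Delta_k$ generate $H_k$, and that the forms $T(\cdot,U)$ generate $\varepsilon\sum H_k$. So a general one of these divisors contains no component of any given closed subset of $X$. Since the boundary has dimension $N-1$, it follows that $N$ general such divisors meet in finitely many points, all in $\PP(\cS)^\circ$. Counted with multiplicities, their number is the product of the classes. Replacing $\Delta_k$ by its square root $\delta$, for $k$ even, divides the multiplicities by two. After this all multiplicities are equal to one, by Proposition \ref{simple}. This proves Theorem \ref{main}.

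\medskip\noindent$\mathbf{n=3}$. The only new admissible set is $\{1,3\}$. For $\lambda=(2,1,0)$ it imposes $\mu_2\ge 1$. The symmetry $\mu\mapsto(2-\mu_3,2-\mu_2,2-\mu_1)$ preserves $P_0(\lambda)$ and the integrand, and exchanges $\mu_2\ge1$ with $\mu_2\le1$. Over $\CC$ we have $(H_1+H_2)^5=102$, so we recover Vainsencher's $51$.

\medskip\noindent$\mathbf{n=4}$. Again the only new admissible set is $\{1,3\}$. Write $(x,y,z)$ for $(c_1,c_2,c_3)$, and use the coordinates $u=\mu_1-\mu_2$, $w=\mu_2-\mu_3$, $v=\mu_3-\mu_4$. The classical polytope is given by $u,v,w\ge0$ and
$$w\le y+\tfrac12(x+z-u-v)-\max(0,u-x,v-z).$$
The new inequality is $u+v\le x+z$. Formula (\ref{volume}) becomes
$$(xH_1+yH_2+zH_3)^9=483840\int_{P(\lambda)}uvw(u+w)(v+w)(u+v+w)\,du\,dv\,dw.$$
By Theorem \ref{main}, the coefficient of $x^ay^bz^c$ is $2^b\frac{9!}{a!\,b!\,c!}$ times the entry $(b,c)$ of our table. It is enough to look at small and at large $y$, with $x,z>0$ fixed.

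On the part of $P_0(\lambda)$ where $u+v>x+z$, each of $w$, $|u-x|$ and $|v-z|$ is at most $y$. So this part contributes $O(y^4)$ as $y\to0$. Hence the rows $b\le3$ are obtained by dividing the complex numbers by $2^b$. Up to the symmetry between points and planes, these are \cite[\S 22]{schubert}
$$(1,3,9,17,21),\quad(2,6,18,34,42),\quad(4,12,36,68),\quad(8,24,72,104).$$

As $y\to\infty$, integrating first in $w$ gives
$$483840\int uv\Big(\frac{y^5}{5}+y^4\Big(\frac{x+z}{2}-\max(0,u-x,v-z)\Big)\Big)du\,dv+O(y^3),$$
over the triangle $u,v\ge0$, $u+v\le x+z$. On this triangle we have
$$\int uv=\frac{(x+z)^4}{24},\qquad \int uv\max(0,u-x)=\frac{xz^4}{24}+\frac{z^5}{60},$$
and the regions $u>x$ and $v>z$ are disjoint. So there is no term of degree $b\ge6$ in $y$, and the terms of degree five and four are
$$4032\,y^5(x+z)^4+2016\,y^4(x^5+15x^4z+50x^3z^2+50x^2z^3+15xz^4+z^5).$$
This gives the last two rows. At $x=y=z=1$ the six rows add up to
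$$8852+70704+232128+381696+266112+64512=1024004.$$
The number of quadrics tangent to nine quadrics is therefore
$$2^9(H_1+H_2+H_3)^9=512\times 1024004=524290048,$$
and Theorem \ref{surfaces} is proved.

\section{Some questions}

\begin{enumerate}
\item For even $n$, the numbers of quadrics tangent to points and hyperplanes only are the same as over $\CC$. Indeed, for $\lambda=c_1\omega_1+c_{n-1}\omega_{n-1}$, every admissible $I$ satisfies $\lambda(I)=\lambda_1+\cdots+\lambda_{\#I}$, so that $P(\lambda)=P_0(\lambda)$. Which other characteristic numbers differ from the complex ones only by the obvious power of two?
\item For $\lambda=(n-1,\ldots,1,0)$, the integral over $P(\lambda)$ divided by the integral over $P_0(\lambda)$ is $1/2$ for $n=3$, and $1024004/1302424$ for $n=4$. How does this ratio behave for large $n$?
\item The cone $C$ is a union of Weyl chambers, one for each linear extension of our partial order, and their number is a Catalan number. Catalan numbers also appear in Sanderson's classification of Borel orbits of quadratic forms in characteristic two \cite{sanderson}. Can our numbers be computed by a positive rule on these orbits?
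\end{enumerate}

\end{document}
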